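\documentclass[11pt,leqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
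\DeclareMathOperator{\mult}{mult}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Sharp universal thresholds for geometric embeddings of trees and sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A geometric embedding places the vertices of a graph in a normed space so that the edges are exactly the pairs at distance at most one. We show that the dimension needed to embed all $N$--vertex trees of maximum degree at most $\Delta$ is
\[ \frac{\log N}{\log\big(1+\Theta(\log N/\log\Delta)\big)}, \]
for every norm and all $3\le\Delta\le N$. For fixed $\Delta$ this is $\frac{\log N}{\log\log N+O(1)}$. Thus the constants $\frac12$ and $64$ in a theorem of Altschuler, Dodos, Tikhomirov and Tyros can both be replaced by $1+o(1)$, and both of their problems are solved. The same threshold holds for connected graphs of bounded degree that exclude a fixed minor. For an individual tree, we show that volume is the only obstruction to embeddability, up to a polylogarithmic factor in the radius. Finally, every $N$--vertex graph of bounded degree embeds into every normed space of dimension at least $C\log N$, which is optimal.
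\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a graph and let $X$ be a normed space. A \emph{geometric embedding} of $G$ into $X$ is a map $\zeta\colon V\to X$ such that, for all distinct $u,v\in V$,
\[ \|\zeta(u)-\zeta(v)\|_X\le 1 \quad\Longleftrightarrow\quad \{u,v\}\in E. \]
When there is such a map we simply say that $G$ \emph{embeds} into $X$. Equivalently, $G$ is the intersection graph of a family of translates of the unit ball $B_X$.

The classical cases are $X=\ell_2^m$ and $X=\ell_\infty^m$, where the least admissible $m$ is called the sphericity and the cubicity of $G$, respectively. Frankl and Maehara studied the sphericity of trees \cite{FM86}, and they bounded the sphericity of any $N$--vertex graph of maximum degree $\Delta$ by $O(\Delta^2\log N)$ \cite{FM88}. Babu, Basavaraju, Chandran, Rajendraprasad and Sivadasan \cite{BBCRS14}, adapting a method of Krauthgamer and Lee \cite{KL07}, showed that the growth of the balls of a tree determines its cubicity up to a constant factor.

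Less is known for general norms. Altschuler and Tikhomirov \cite{AT25} proved that, with high probability, a random $\Delta$--regular graph on $N$ vertices embeds into no normed space of dimension below $c\log N$. The work closest to ours is that of Altschuler, Dodos, Tikhomirov and Tyros \cite{ADTT25}. For fixed $\Delta\ge3$ and large $N$, they embedded all $N$--vertex trees of maximum degree at most $\Delta$ into every space of dimension at least $64\frac{\log N}{\log\log N}$, and they observed that dimension $\frac12\frac{\log N}{\log\log N}$ is never enough. They asked for the best constants, and for the order of the threshold when $\Delta$ grows with $N$ \cite[Problems 1.5 and 1.6]{ADTT25}.

Our first theorem answers both questions. The \emph{complete tree} $T_{N,\Delta}$ consists of the first $N$ vertices, in breadth-first order, of the infinite $\Delta$--regular tree.

\begin{theorem}[Sharp universal threshold for trees]\label{thm:main}
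There is an absolute constant $c\in(0,1)$ for which the following holds. Let $3\le\Delta\le N$ be integers, set $h:=\frac{\log N}{\log\Delta}$, and let $X$ be a finite-dimensional normed space.
\begin{enumerate}
\item[$(A)$] If\, $\dim(X)\le\dfrac{\log N}{\log(1+14h)}$, then $T_{N,\Delta}$ does not embed into $X$.
\smallskip
\item[$(B)$] If\, $\dim(X)\ge\dfrac{\log N}{\log(1+ch)}$, then all trees with $N$ vertices and maximum degree at most $\Delta$ embed into $X$.
\end{enumerate}
\end{theorem}

\begin{remark}
The two bounds are always within absolute constant factors of $\log N/\log(1+h)$. When $\Delta=N^{o(1)}$, both have the form
\[ \frac{\log N}{\log\log N-\log\log\Delta+O(1)}, \]
and their ratio tends to one. For fixed $\Delta$, the transition therefore takes place at $\frac{\log N}{\log\log N}$, within a window of width $O\big(\frac{\log N}{(\log\log N)^2}\big)$ that is common to all norms.
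\end{remark}

A particular tree may need far fewer dimensions. Let $\beta_G(r)$ denote the largest number of vertices in a ball of radius $r$ in $G$. A comparison of volumes shows that a tree $T$ which embeds into an $m$--dimensional space satisfies
\begin{equation}\label{eq:necessary}
\beta_T(r)\le 2(2r+1)^m \qquad\text{for all } r\ge1.
\end{equation}
We prove a converse with the same exponent $m$ and with no restriction on the size of the tree.

\begin{theorem}[A volumetric criterion]\label{thm:growth}
For every $\eps\in(0,1]$ there is $c=c(\eps)>0$ such that any finite tree $T$ with
\begin{equation}\label{eq:sufficient}
\beta_T(r)\le\Big(1+\frac{c\,r}{\log^{1+\eps}(2r)}\Big)^m \qquad\text{for all integers } r\ge1
\end{equation}
embeds into every $m$--dimensional normed space.
\end{theorem}

The ratio of $\log(4r+2)$ to $\log\big(1+cr/\log^2(2r)\big)$ is bounded for $r\ge1$. Hence \eqref{eq:necessary} and Theorem~\ref{thm:growth} have the following consequence, which was obtained in \cite{BBCRS14} for the target $\ell_\infty$.

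\begin{corollary}
There is an absolute constant $C$ such that a tree which embeds into some normed space of dimension $m$ embeds into every normed space of dimension at least $Cm$.
\end{corollary}

The embedding in \cite{ADTT25} assigns independent increments to the edges, which is not possible in the presence of cycles. It is left open there whether the logarithmic lower bound of \cite{AT25} is optimal for all norms. We show that it is, and we extend the preceding theorems to planar graphs and to all other proper minor-closed classes.

\begin{theorem}[Graphs with cycles]\label{thm:cycles}
Let $\Delta\ge3$ be an integer.
\begin{enumerate}
\item[$(A)$] There is $C=C(\Delta)$ such that every graph with $N\ge2$ vertices and maximum degree at most $\Delta$ embeds into every normed space of dimension at least $C\log N$.
\item[$(B)$] For every graph $H$, Theorems \ref{thm:main}$(B)$ and \ref{thm:growth} remain true for connected $H$--minor-free graphs of maximum degree at most $\Delta$, with constants $c$ that depend also on $H$ and $\Delta$.
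\end{enumerate}
\end{theorem}

Our arguments leave the following questions open.

\begin{problem}[Lower order terms]
Does the bounded term in the threshold $\frac{\log N}{\log\log N+O(1)}$ depend on the norm? Is a logarithmic factor needed in \eqref{eq:sufficient}?
\end{problem}

\begin{problem}[Dependence on the degree]
Can the constant in Theorem \ref{thm:cycles}$(A)$ be taken polynomial in $\Delta$?
\end{problem}

\subsection*{Proof overview}

Theorem \ref{thm:main}$(A)$ is the packing argument of \cite{FM86,ADTT25}, with attention to the constants. To match it, two losses must be avoided, each of which costs a factor $2$ in the dimension. First, a random walk with $r$ steps may travel only a distance $\sqrt r$. Second, a union bound over pairs of vertices requires room for $N^2$ unit balls instead of $N$. We build the embedding in three stages.

The \textbf{first} stage separates vertices that are close in the graph, and it leaves a constant amount of slack on every edge. For trees we use the random walk with uniform steps and the local lemma, as in \cite{ADTT25}. The slack comes from the sharp Young inequality, in the manner of Arias-de-Reyna, Ball and Villa \cite{ABV98}. Neither the slicing theorem nor thin-shell estimates are needed.

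The \textbf{second} stage spends part of the slack on spreading the graph out. We add bump functions at many scales with random vector coefficients, a device familiar from \cite{Ra99,KL07}. A bump of width $r$ moves vertices by a distance linear in $r$, which removes the first loss. We allow collisions here, and only require that a ball of constant radius receive at most $(3/2)^m$ vertices, where $m=\dim(X)$. The number of vertices in a ball has an exponential tail (Lemma \ref{lem:spread}), and this removes the second loss. Controlling such counts through tuples of vertices is an idea from Feige's work on bandwidth \cite{Fe00}.

In the \textbf{third} stage we add a bounded random perturbation. Each remaining collision survives with probability at most $2^{-m}$, so the local lemma removes them all.

For graphs with cycles, the first stage has to be replaced. We show that every normed space has a position in which a slight dilation of the unit ball divides the logarithm of its Gaussian measure by a large constant (Lemma \ref{lem:steep}). In this position it is much more likely that several edges are short than that a single non-edge is. The Gaussian correlation inequality then allows us to impose all the edge constraints at once.

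\section{Background material}

\subsection{Notation}

Graphs are finite and simple, with at least two vertices, and $\dist$ is the graph distance. We write $\beta(r)=\beta_G(r)$ for real $r\ge0$. Normed spaces are real and nonzero, and logarithms are natural. The Lebesgue measure and the standard Gaussian measure on $\R^m$ are denoted by $\lambda$ and $\gamma_m$, and $B_2^m$ is the Euclidean unit ball. For $F\colon V\to X$ and $s>0$, set
\[ \Lip(F):=\max_{\{u,v\}\in E}\|F(u)-F(v)\|_X, \qquad
\mult(F,s):=\max_{u\in V}\big|\{v\in V\colon \|F(v)-F(u)\|_X\le s\}\big|. \]

The results on trees use only Subsections \ref{ss:LLL} and \ref{ss:young}. The rest of this section is needed for Theorem~\ref{thm:cycles}.

\subsection{Lov\'asz local lemma}\label{ss:LLL}

The symmetric form suffices for us; see \cite[Chapter 5]{AS16}.

\begin{lemma}\label{lem:LLL}
Consider finitely many events of probability at most $p$, each determined by a specified subfamily of a family of independent random variables. Suppose that each event shares a variable with at most $D$ of the events, itself included. If $epD\le1$, then with positive probability none of the events occurs.
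\end{lemma}

\subsection{Young's inequality}\label{ss:young}

We use one case of the sharp convolution inequality of Beckner \cite{Be75} and Brascamp--Lieb \cite{BL76}: for nonnegative $f_1,f_2,f_3\in L_{3/2}(\R^m)$,
\begin{equation}\label{eq:young}
\iint f_1(x)f_2(y)f_3(x+y)\,dx\,dy\le\Big(\frac{\sqrt3}{2}\Big)^m\|f_1\|_{3/2}\,\|f_2\|_{3/2}\,\|f_3\|_{3/2}.
\end{equation}

\subsection{Covers of minor-free graphs}

The next result says that minor-free graphs have Assouad--Nagata dimension at most two. It is due to Liu \cite{Li23} and, independently, Distel \cite{Di23}.

\begin{theorem}\label{thm:nagata}
For every graph $H$ there is $\Lambda\ge1$ with the following property. If $G$ is $H$--minor-free and $r>0$, then there are three families of vertex sets that together cover $G$, such that each set has diameter at most $\Lambda r$ in the metric of $G$, and distinct sets of the same family are at distance greater than $r$.
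\end{theorem}

\subsection{Asymptotic geometric analysis}

Let $\mathcal N(K,L)$ be the least number of translates of $L$ needed to cover $K$. All ellipsoids are centered at the origin. We need Pisier's regular version of Milman's ellipsoid; see \cite[Chapter 7]{Pi89}.

\begin{theorem}\label{thm:pisier}
There is an absolute constant $C_1$ such that every symmetric convex body $B\subseteq\R^m$ admits an ellipsoid $D$ with $\max\{\mathcal N(B,tD),\mathcal N(D,tB)\}\le e^{C_1m/t}$ for all $t\ge1$.
\end{theorem}

We also use the $\ell$--position, in the following form.

\begin{fact}\label{fact:ell}
There is an absolute constant $C_2$ with the following property. If $K\subseteq\R^m$ is a symmetric convex body and $D\subseteq K\subseteq dD$ for some ellipsoid $D$, then some invertible linear image $K'$ of $K$ satisfies $\gamma_m(K')\ge\frac12$ and $\lambda(K')^{1/m}\le C_2\log(1+d)$.
\end{fact}

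\begin{proof}
Let $\bg$ have law $\gamma_m$. The theorem of Figiel and Tomczak-Jaegermann and Pisier's bound on the $K$--convexity constant \cite[Chapters 2 and 3]{Pi89} give a linear image $K'$ with
\[ \EE\|\bg\|_{K'}\cdot\EE\sup_{x\in K'}\langle \bg,x\rangle\le Cm\log(1+d). \]
Rescale $K'$ so that the first factor equals $\frac12$. Then $\gamma_m(K')\ge\frac12$ by Markov's inequality. By Urysohn's inequality, $\lambda(K')^{1/m}$ is at most $C'/m$ times the second factor.
\end{proof}

\subsection{Gaussian measures}

Let $K,L\subseteq\R^n$ be closed symmetric convex sets, let $A\subseteq\R^n$ be closed, and let $x\in\R^n$ and $r>0$. Then
\begin{gather}
e^{-\|x\|_2^2/2}\,\gamma_n(K)\le\gamma_n(x+K)\le\gamma_n(K), \label{eq:shift}\\
\gamma_n(A)\,\big(1-\gamma_n(A+rB_2^n)\big)\le e^{-r^2/4}, \label{eq:conc}\\
\gamma_n(K\cap L)\ge\gamma_n(K)\,\gamma_n(L). \label{eq:gci}
\end{gather}
The first two lines are standard \cite{LT91,Le01}; the upper bound in \eqref{eq:shift} is Anderson's inequality. The third is the Gaussian correlation inequality, proved by Royen \cite{Ro14}.

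\section{Preparatory lemmas}

Throughout this section, $X$ is an $m$--dimensional normed space. We first introduce the bump functions.

\begin{definition}
Let $\kappa\ge1$. A connected graph $G=(V,E)$ is \emph{$\kappa$--tame} if for every $R>0$ there is a finite family $\Phi_R$ of nonzero functions $\varphi\colon V\to[0,1]$ such that
\begin{enumerate}
\item[(T1)] the support of each $\varphi\in\Phi_R$ has diameter at most $R$ in the metric of $G$;
\item[(T2)] at each vertex, at most three members of $\Phi_R$ are nonzero and at least one equals $1$;
\item[(T3)] $\sum_{\varphi\in\Phi_R}|\varphi(u)-\varphi(v)|\le\kappa/R$ for every edge $\{u,v\}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:tame}
Trees are $108$--tame. Connected $H$--minor-free graphs are $\kappa$--tame for some $\kappa=\kappa(H)$.
\end{lemma}

\begin{proof}
Suppose that $G$ has covers as in Theorem \ref{thm:nagata} for all $r\ge1$. We check that $G$ is $12(\Lambda+1)$--tame. If $R<\Lambda+1$, take the indicators of the vertices. Otherwise set $r:=R/(\Lambda+1)$, and for each set $U$ of the cover take the function $\max\{0,1-2\dist(\cdot,U)/r\}$. Its support has diameter at most $\Lambda r+r=R$. Functions coming from the same family have disjoint supports, which gives (T2). The sum in (T3) has at most six nonzero terms, each at most $2/r$.

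For a tree, such covers exist with $\Lambda=8$. Choose a root, set $s:=\lceil r\rceil\le 2r$, and let the $i$--th layer consist of the vertices with depth in $[is,(i+1)s)$. Keep layer $0$ as one set, and split each layer $i\ge1$ according to the ancestor at depth $(i-1)s$. The resulting sets have diameter at most $4s$. Two of them whose layers have the same parity are at distance greater than $s$.
\end{proof}

Given a $\kappa$--tame graph and $R>0$, let $(\bY_\varphi)_{\varphi\in\Phi_R}$ be independent and uniform in $B_X$, and define
\[ \bW_R(v):=\sum_{\varphi\in\Phi_R}\varphi(v)\,\bY_\varphi. \]
By (T2) and (T3), every realization satisfies
\begin{equation}\label{eq:W}
\max_{v\in V}\|\bW_R(v)\|_X\le3 \qquad\text{and}\qquad \Lip(\bW_R)\le\kappa/R.
\end{equation}

\begin{fact}\label{fact:fresh}
Let $\bF$ be the sum of $a\bW_R$, where $a>0$, and a random map independent of $(\bY_\varphi)_{\varphi\in\Phi_R}$. If $u\in S\subseteq V$ and $\dist(v,S)>R$, then for every $s>0$,
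\[ \PP\big(\|\bF(v)-\bF(u)\|_X\le s \;\big|\; (\bF(w))_{w\in S}\big)\le(s/a)^m. \]
\end{fact}

\begin{proof}
Choose $\varphi\in\Phi_R$ with $\varphi(v)=1$. By (T1) it vanishes on $S$. Once everything except $\bY_\varphi$ is fixed, $\bF$ is determined on $S$, while $\bF(v)$ is uniform in a translate of $aB_X$.
\end{proof}

The next lemma is the main tool for the second stage. The number $M$ of potential collisions enters the parameter $A$ only linearly, and this is the source of the sharp constant.

\begin{lemma}[Spreading]\label{lem:spread}
Let $G$ be $\kappa$--tame, let $F\colon V\to X$, let $0\le i\le k$ be integers, and let $s,a_i,\dots,a_k>0$. Suppose that $\mult\big(F,\,s+6\sum_{j=i}^ka_j\big)\le M$, and set
\[ A:=\beta(2^i)+\sum_{j=i}^{k-1}\beta(2^{j+1})\Big(\frac{s}{a_j}\Big)^m+M\Big(\frac{s}{a_k}\Big)^m. \]
Then there is $F'\colon V\to X$ with
\[ \Lip(F'-F)\le\kappa\sum_{j=i}^ka_j2^{-j} \qquad\text{and}\qquad \mult(F',s)\le2A\log\big(6M^2\beta(2^k)\big). \]
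\end{lemma}

\begin{proof}
Let $\bF:=F+\sum_{j=i}^ka_j\bW_{2^j}$, where the summands are independent. By \eqref{eq:W}, the Lipschitz bound holds for every realization. For $u\in V$, set
\[ S_u:=\Big\{v\colon\|F(v)-F(u)\|_X\le s+6\sum_{j=i}^k a_j\Big\},\qquad
\bQ_u:=\big|\{v\colon\|\bF(v)-\bF(u)\|_X\le s\}\big|. \]
Then $|S_u|\le M$, and by \eqref{eq:W} only vertices of $S_u$ can be counted in $\bQ_u$.

For $v_1,\dots,v_n\in S_u$, not necessarily distinct, let $P(v_1,\dots,v_n)$ be the probability that all of them are counted in $\bQ_u$; for $n=0$ this is $1$. The sum of these probabilities over $S_u^n$ equals $\EE\bQ_u^n$. Fix $v_1,\dots,v_{n-1}$, put $S:=\{u,v_1,\dots,v_{n-1}\}$, and classify $v_n\in S_u$ by $d:=\dist(v_n,S)$.
\begin{itemize}
\item There are at most $n\beta(2^i)$ choices with $d\le2^i$. For these, $P(v_1,\dots,v_n)\le P(v_1,\dots,v_{n-1})$.
\item For $i\le j<k$, there are at most $n\beta(2^{j+1})$ choices with $2^j<d\le2^{j+1}$. For these, Fact~\ref{fact:fresh} gives $P(v_1,\dots,v_n)\le(s/a_j)^mP(v_1,\dots,v_{n-1})$.
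\item There are at most $M$ choices with $d>2^k$. For these, the same bound holds with $j=k$.
\end{itemize}
Summing, we get $\EE\bQ_u^n\le nA\,\EE\bQ_u^{n-1}$. Hence $\EE\bQ_u^n\le n!\,A^n$, and so $\EE\exp(\bQ_u/2A)\le2$. By Markov's inequality,
\begin{equation}\label{eq:tail}
\PP\Big(\bQ_u>2A\log\big(6M^2\beta(2^k)\big)\Big)\le\frac{1}{3M^2\beta(2^k)}.
\end{equation}

The variable $\bQ_u$ is determined by those $\bY_\varphi$ for which the support of $\varphi$ meets $S_u$. If $\bQ_u$ and $\bQ_{u'}$ share such a vector, then there are $v\in S_u$ and $v'\in S_{u'}$ with $\dist(v,v')\le2^k$. Since $v'\in S_{u'}$ is equivalent to $u'\in S_{v'}$, there are at most $M^2\beta(2^k)$ such vertices $u'$ for each $u$. By Lemma \ref{lem:LLL}, some realization avoids all the events in \eqref{eq:tail}.
\end{proof}

We next isolate what is required of the first stage.

\begin{definition}
Let $0<\eta<\frac12$. An \emph{$\eta$--local model} of $G$ in $X$ is a random map $\bL\colon V\to X$, defined in terms of independent random elements $(\xi_w)_{w\in V}$, such that
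\begin{enumerate}
\item[(L1)] $\Lip(\bL)\le1-\eta$ for every realization;
\item[(L2)] $\PP\big(\|\bL(u)-\bL(v)+x\|_X\le1+\eta\big)\le7e^{-\eta m}$ whenever $\dist(u,v)\ge2$ and $x\in X$;
\item[(L3)] for adjacent $u,v$, the vector $\bL(u)-\bL(v)$ is a function of the $\xi_w$ with $\dist(w,u)\le1/\eta$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:treemodel}
Every tree has a $\frac1{20}$--local model in $X$.
\end{lemma}

\begin{proof}
Choose a root, and let $(\xi_w)_{w\in V}$ be independent and uniform in $B_X$. Let $\bL(v)$ be $\frac{19}{20}$ times the sum of the $\xi_w$ over the non-root vertices $w$ on the path from the root to $v$. Properties (L1) and (L3) are immediate. If $\dist(u,v)\ge2$, then $\bL(u)-\bL(v)$ involves at least two of the $\xi_w$. Condition on all the others. By symmetry, the conditional probability of the event in (L2) is $\PP(\xi+\xi'\in z+\frac{21}{19}B_X)$ for some $z\in X$, where $\xi,\xi'$ are independent and uniform in $B_X$. Applying \eqref{eq:young} to the indicators of $B_X$, $B_X$ and $z+\frac{21}{19}B_X$, we bound it by
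\[ \Big(\frac{\sqrt3}{2}\Big(\frac{21}{19}\Big)^{2/3}\Big)^m\le(0.93)^m\le e^{-m/20}. \qedhere \]
\end{proof}

The last lemma of this section assembles the three stages.

\begin{lemma}\label{lem:assemble}
For all $\kappa\ge1$ and $0<\eta<\frac12$ there is $\delta=\delta(\kappa,\eta)\in(0,1)$ with the following property. Let $G$ be a $\kappa$--tame graph that has an $\eta$--local model in $X$, and assume that
\begin{enumerate}
\item[(i)] $\beta(\delta^{-2})\le e^{\delta m}$;
\item[(ii)] for every $F\colon V\to X$ there is $F'\colon V\to X$ with $\Lip(F'-F)\le\delta$ and $\mult(F',13)\le(3/2)^m$.
\end{enumerate}
Then $G$ embeds into $X$.
\end{lemma}

\begin{proof}
Set $R_0:=20\kappa^2/\eta$. Choose $\delta$ so small that, with $R:=2\kappa/\delta$,
\[ 2\delta R_0\le\eta \qquad\text{and}\qquad 2(R+R_0+1/\eta)\le\delta^{-2}. \]
In particular $\delta\le\eta/80$. Note also that $e^{\delta m}\ge\beta(1)\ge2$ by (i).

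\smallskip
\emph{Step 1: nearby vertices.} Let $\bL$ be the local model, and set $\bF:=\bL+10\kappa\bW_{R_0}$ with independent summands. By (L1) and \eqref{eq:W}, we have $\Lip(\bF)\le1-\eta/2$. For every pair $\{u,v\}$ at distance $d\in[2,R]$, consider the event
\[ \|\bF(u)-\bF(v)\|_X\le1+2\delta d. \]
If $d\le R_0$, then $2\delta d\le\eta$, and by (L2) the event has probability at most $7e^{-\eta m}$. If $d>R_0$, then we use $1+2\delta d\le5\kappa$ and Fact \ref{fact:fresh} to bound its probability by $2^{-m}\le e^{-\eta m}$.

Regard each $\xi_w$ as located at $w$, and each $\bY_\varphi$ as located at some vertex in the support of $\varphi$. The event for $\{u,v\}$ is determined by variables located within distance $R+R_0+1/\eta$ of both $u$ and $v$. If it shares a variable with the event for $\{u',v'\}$, then $u'$ and $v'$ are within distance $\delta^{-2}$ of $u$. By (i), there are at most $e^{2\delta m}$ such pairs. Since $7e\le2^5\le e^{5\delta m}$ and $7\delta\le\eta$, Lemma \ref{lem:LLL} yields a map $F$ with
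\begin{equation}\label{eq:near}
\Lip(F)\le1-\frac\eta2,\qquad \|F(u)-F(v)\|_X>1+2\delta\dist(u,v)\quad\text{if } 2\le\dist(u,v)\le R.
\end{equation}

\smallskip
\emph{Step 2: spreading.} Let $F'$ be the map that (ii) provides for this $F$.

\smallskip
\emph{Step 3: distant vertices.} Set $\boldsymbol\zeta:=F'+2\bW_R$. Then $\Lip(\boldsymbol\zeta-F)\le2\delta\le\eta/2$. By \eqref{eq:near}, every realization of $\boldsymbol\zeta$ satisfies the definition of a geometric embedding on all pairs with $\dist(u,v)\le R$. By \eqref{eq:W}, we also have $\|\boldsymbol\zeta(u)-\boldsymbol\zeta(v)\|_X>1$ whenever $\|F'(u)-F'(v)\|_X>13$.

It remains to treat the pairs with $\dist(u,v)>R$ and $\|F'(u)-F'(v)\|_X\le13$. For each of them, the event $\|\boldsymbol\zeta(u)-\boldsymbol\zeta(v)\|_X\le1$ has probability at most $2^{-m}$, by Fact \ref{fact:fresh}. It shares variables only with those remaining pairs that have an endpoint within distance $R$ of $u$ or $v$. There are at most $2\beta(R)(3/2)^m$ of these. As $2e\le e^{3\delta m}$ and $\beta(R)\le e^{\delta m}$, we have
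\[ e\cdot2^{-m}\cdot2\beta(R)(3/2)^m\le\big(\tfrac34e^{4\delta}\big)^m\le1. \]
By Lemma \ref{lem:LLL}, some realization of $\boldsymbol\zeta$ is a geometric embedding.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:growth}}

We begin with the lower bound. Let $\zeta$ embed a tree $T$ into an $m$--dimensional space $X$. The ball of radius $r$ about a vertex $v$ has an independent subset containing at least half of its vertices. The balls of radius $\frac12$ about the images of this subset are disjoint, and they lie in $\zeta(v)+(r+\frac12)B_X$. Comparing volumes gives \eqref{eq:necessary}. Now let $r$ be the height of $T_{N,\Delta}$. Level $r-1$ is full, so $N\ge(\Delta-1)^{r-1}\ge\Delta^{(r-1)/2}$, and hence $r\le1+2h\le3h$. If $T_{N,\Delta}$ embeds into $X$, then
\[ N\le2(6h+1)^m\le(14h)^m<(1+14h)^m. \]
This proves Theorem \ref{thm:main}$(A)$.

In view of Lemmas \ref{lem:tame} and \ref{lem:treemodel}, Theorems \ref{thm:main}$(B)$ and \ref{thm:growth} are the case $\kappa=108$, $\eta=\frac1{20}$ of the following statement. (For the former, take $\eps=1$.)

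\begin{proposition}\label{prop:general}
For all $\kappa\ge1$, $0<\eta<\frac12$ and $0<\eps\le1$ there is $c>0$ with the following property. Let $G$ be a $\kappa$--tame graph on $N$ vertices that has an $\eta$--local model in an $m$--dimensional normed space $X$. Then $G$ embeds into $X$, provided that one of the following holds.
\begin{enumerate}
\item[(a)] The degrees of $G$ are at most $\Delta$, where $3\le\Delta\le N$, and $N\le(1+ch)^m$ with $h=\frac{\log N}{\log\Delta}$.
\item[(b)] The function $\beta_G$ satisfies \eqref{eq:sufficient}.
\end{enumerate}
\end{proposition}

\subsection{Initial reductions}

Let $\delta=\delta(\kappa,\eta)$ be as in Lemma \ref{lem:assemble}, and assume that $c\le\frac1{10}$. In case (a) we have $\beta(r)\le(\Delta+1)^r\le\Delta^{2r}=N^{2r/h}$, and so
\begin{equation}\label{eq:beta-a}
\beta(r)^{1/m}\le(1+ch)^{\min\{1,\,2r/h\}}.
\end{equation}
Either this bound or \eqref{eq:sufficient} implies that
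\begin{equation}\label{eq:crude}
\beta(r)\le e^{3crm}\quad\text{for all } r\ge0, \qquad\text{and}\qquad m\ge\frac1{5c},
\end{equation}
where the second assertion follows from the first because $\beta(1)\ge2$. Thus condition (i) of Lemma~\ref{lem:assemble} holds when $c$ is small.

Fix $F\colon V\to X$. We have to find a map $F'$ as in condition (ii). In each case we first choose a large integer $i_0$, depending only on $\kappa,\eta,\eps$, and then we choose $c$. By \eqref{eq:crude}, we may therefore assume that
\begin{equation}\label{eq:small}
\beta(2^{i_0})\le(5/4)^m,
\end{equation}
and that $m$ is as large as we wish in terms of $i_0$ and $\eps$.

\subsection{Spreading in case (a)}

We apply Lemma \ref{lem:spread} once, with
\[ i:=i_0,\qquad k:=i_0+\lceil\log_2N\rceil,\qquad s:=13,\qquad a_j:=13\,\beta(2^{j+1})^{1/m},\qquad M:=N. \]
If $2^{j+3}\le h$, then \eqref{eq:beta-a} and Bernoulli's inequality give
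\[ \beta(2^{j+1})^{2/m}\le(1+ch)^{2^{j+3}/h}\le1+c\,2^{j+3}\le2^{j+2}. \]
For the other values of $j$ we use $\beta(2^{j+1})^{1/m}\le1+ch$. The resulting map $F'$ satisfies
\[ \Lip(F'-F)\le13\kappa\Big(\sum_{j\ge i_0}2\cdot2^{-j/2}+ch\sum_{j\colon 2^{j+3}>h}2^{-j}\Big)\le13\kappa\big(7\cdot2^{-i_0/2}+16c\big), \]
which is at most $\delta$ if $i_0$ is large and $c$ is small.

Since $G$ is connected, $\beta(2^{k+1})=N$. Therefore $A=\beta(2^{i_0})+\lceil\log_2N\rceil+1$. Moreover,
\[ \log N\le m\log(1+\log N)\le m\sqrt{\log N}, \]
so that $\log N\le m^2$. Using \eqref{eq:small} and the fact that $m$ is large, we conclude that
\[ \mult(F',13)\le2A\log(6N^3)\le2\big((5/4)^m+2m^2+2\big)(3m^2+2)\le(3/2)^m. \]

\subsection{Spreading in case (b)}

Now $N$ is not bounded in terms of $m$, so we apply Lemma \ref{lem:spread} repeatedly, passing from coarse scales to fine ones. Set $\omega_j:=2^jj^{-1-\eps}$ and, for $n\ge0$,
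\[ i_{n+1}:=i_n^2,\qquad q_n:=i_n^{\eps/10},\qquad s_n:=q_n^3\,\omega_{i_n},\qquad M_n:=(q_n\,\omega_{i_n})^m. \]
Observe that $q_{n+1}=q_n^2$. Choose $i_0\ge7$ so large that
\begin{equation}\label{eq:i0}
q_0\ge19 \qquad\text{and}\qquad 15\kappa\sum_{j\ge i_0}j^{-1-\eps/2}\le\delta.
\end{equation}
For $j\ge7$ we have $\omega_j\ge2$ and $\omega_{j+1}\ge\frac32\omega_j$, and \eqref{eq:sufficient} gives
\begin{equation}\label{eq:beta-b}
\beta(2^{j+1})\le(1+5c\,\omega_j)^m\le\omega_j^m.
\end{equation}
Both $M_n$ and $\beta(2^{i_n})$ are at most $2^{mi_n}$, and hence
\begin{equation}\label{eq:log}
\log\big(6M_n^2\,\beta(2^{i_n})\big)\le3m\,i_n.
\end{equation}

\begin{claim}
For every $n\ge0$ there is $F_n\colon V\to X$ such that
\[ \mult(F_n,s_n)\le M_n \qquad\text{and}\qquad \Lip(F_n-F)\le\kappa\sum_{l\ge n}\ \sum_{j=i_l}^{i_{l+1}}j^{-1-\eps/2}. \]
\end{claim}

\begin{proof}
For all large $n$ we have $M_n\ge N$, and we take $F_n:=F$. We continue by downward induction. Given $F_{n+1}$, apply Lemma \ref{lem:spread} to it with
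\[ i:=i_n,\qquad k:=i_{n+1},\qquad s:=s_n,\qquad a_j:=q_n^5\,\omega_j,\qquad M:=M_{n+1}. \]
The hypothesis of the lemma holds because $\sum_{j=i}^k\omega_j\le3\omega_k$, and so
\[ s_n+6\sum_{j=i}^ka_j\le19\,q_n^5\,\omega_k\le q_n^6\,\omega_k=s_{n+1}. \]
Let $F_n$ be the resulting map. The Lipschitz bound follows from $a_j2^{-j}=i_n^{\eps/2}j^{-1-\eps}\le j^{-1-\eps/2}$.

The sum defining $A$ has $k-i+2\le i_n^2$ terms. The last one equals
\[ \big(q_n^2\,\omega_k\big)^m\Big(\frac{q_n^3\,\omega_{i_n}}{q_n^5\,\omega_k}\Big)^m=\omega_{i_n}^m, \]
and by \eqref{eq:beta-b} none of the others is larger. Thus, by \eqref{eq:log} with $n+1$ in place of $n$,
\[ \mult(F_n,s_n)\le6m\,i_n^4\,\omega_{i_n}^m\le i_n^{\eps m/10}\,\omega_{i_n}^m=M_n. \]
The second inequality holds for all $n$ as soon as $2^{\eps m/10-4}\ge6m$.
\end{proof}

Finally, apply Lemma \ref{lem:spread} to $F_0$ with $i=k=i_0$, $s=13$, $a_{i_0}=13q_0\omega_{i_0}$ and $M=M_0$. This is allowed since $13+6a_{i_0}\le91q_0\omega_{i_0}\le s_0$. Here $A=\beta(2^{i_0})+1$. By \eqref{eq:small} and \eqref{eq:log}, the resulting map $F'$ satisfies
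\[ \mult(F',13)\le6m\,i_0\big((5/4)^m+1\big)\le(3/2)^m. \]
Each $j$ occurs at most twice in the double sum of the claim, and $\Lip(F'-F_0)\le13\kappa\, i_0^{-1-\eps/2}$. Hence $\Lip(F'-F)\le\delta$ by \eqref{eq:i0}. This proves Proposition \ref{prop:general}, and with it Theorems \ref{thm:main} and~\ref{thm:growth}.

\section{Proof of Theorem \ref{thm:cycles}}

\subsection{Choice of position}

The geometric input is the following lemma. Its first step, which truncates the body by ellipsoids before using the $\ell$--position, is modeled on Milman's isomorphic symmetrization~\cite{Mi88}.

\begin{lemma}\label{lem:steep}
For all $0<\theta<1$ and $p\ge2$ there are $\psi_0>0$ and $m_0$ with the following property. Every normed space of dimension $m\ge m_0$ is linearly isometric to a space $X=(\R^m,\|\cdot\|_X)$ such that, for some $\psi\ge\psi_0$,
\begin{equation}\label{eq:steep}
\gamma_m\big((1+\theta)B_X\big)\ge e^{-\psi m} \qquad\text{and}\qquad \gamma_m(B_X)\le e^{-p\psi m}.
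\end{equation}
\end{lemma}

\begin{proof}
Let $t\ge3$ be large in terms of $\theta$ and $p$, and let $m\ge m_0:=t$. Denote the unit ball by $B\subseteq\R^m$, take $D$ from Theorem \ref{thm:pisier}, and set
\[ K:=(B\cap tD)+t^{-1}D. \]
Then $t^{-1}D\subseteq K\subseteq2tD$. By Fact \ref{fact:ell}, after applying the same linear map to $B$, $D$ and $K$, we may assume that $\gamma_m(K)\ge\frac12$ and $\lambda(K)^{1/m}\le C_2\log(1+2t^2)$.

The set $K\subseteq B+t^{-1}D$ is covered by at most $e^{C_1m/t}$ translates of $2B$. So \eqref{eq:shift} gives
\begin{equation}\label{eq:upperend}
\gamma_m(2B)\ge\tfrac12e^{-C_1m/t}\ge e^{-(C_1+1)m/t}.
\end{equation}
On the other hand, $B$ is covered by at most $e^{C_1m/t}$ translates of $tD$. By the Brunn--Minkowski inequality and symmetry, $\lambda(B\cap(x+tD))\le\lambda(B\cap tD)\le\lambda(K)$ for every $x$. Therefore $\lambda(B)^{1/m}\le C_3\log t$ for an absolute constant $C_3\ge1$. With $s:=(eC_3\log t)^{-1}$, we obtain
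\begin{equation}\label{eq:lowerend}
\gamma_m(sB)\le\lambda(sB)\le e^{-m}.
\end{equation}

Put $f_j:=-\frac1m\log\gamma_m\big((1+\theta)^jsB\big)$, and let $J\ge1$ be the least integer with $(1+\theta)^Js\ge2$. Then $p^J$ is bounded by a power of $\log t$ whose exponent depends only on $\theta$ and $p$. We may thus fix $t$ so that $(C_1+1)/t\le p^{-J}$. Now $f_0\ge1$ by \eqref{eq:lowerend}, and $f_J\le p^{-J}$ by \eqref{eq:upperend}. Let $j\ge1$ be the least index with $f_j\le p^{-j}$. Then $f_{j-1}\ge p^{-(j-1)}$. Hence \eqref{eq:steep} holds for $B_X:=(1+\theta)^{j-1}sB$, with $\psi:=p^{-j}\ge p^{-J}=:\psi_0$.
\end{proof}

\subsection{A Gaussian field}\label{ss:field}

Let $G=(V,E)$ have maximum degree at most $\Delta$, and set $\theta:=\frac1{4\Delta}$. Suppose that $X$ satisfies \eqref{eq:steep}; the value of $p$ will be specified in each application. Take independent standard Gaussian vectors $(\bg_v)_{v\in V}$ and $(\bg_e)_{e\in E}$ in $\R^m$, and define
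\[ \bZ(v):=\frac1{\sqrt{2\Delta}}\Big(\sqrt{\Delta-\deg(v)}\;\bg_v+\sum_{e\ni v}\bg_e\Big). \]
This is a random linear image of a Euclidean representation of $G$, in the spirit of \cite{FM88}.

If $\bg$ has law $\gamma_m$, then $\bZ(v)$ is distributed as $\bg/\sqrt2$. The difference $\bZ(u)-\bZ(v)$ is distributed as $\sqrt{1-1/\Delta}\,\bg$ for adjacent $u,v$, and as $\bg$ for distinct non-adjacent $u,v$. Note that $\sqrt{1-1/\Delta}\,(1+\theta)\le(1-2\theta)(1+\theta)\le1-\theta$. Therefore \eqref{eq:steep} gives
\begin{equation}\label{eq:edge}
\PP\big(\|\bZ(w)\|_X\le1\big)\ge e^{-\psi m},\qquad \PP\big(\|\bZ(u)-\bZ(v)\|_X\le1-\theta\big)\ge e^{-\psi m}
\end{equation}
for all $w\in V$ and $\{u,v\}\in E$. These events are closed symmetric convex sets in the space of the underlying Gaussian vectors, so \eqref{eq:gci} applies to them and to their intersections. For distinct non-adjacent $u,v$ and any $x\in X$, \eqref{eq:steep} and \eqref{eq:shift} give
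\begin{equation}\label{eq:nonedge}
\PP\big(\|\bZ(u)-\bZ(v)+x\|_X\le1\big)\le e^{-p\psi m}.
\end{equation}

\subsection{Proof of part $(A)$}

Take $p:=2\Delta^2+1$, and let $\psi_0,m_0$ be given by Lemma \ref{lem:steep}. Choose $C(\Delta)$ so that $m\ge C(\Delta)\log N$ implies $m\ge m_0$ and $e^{-\psi_0m}\le N^{-2}$. We may then assume \eqref{eq:steep}. Let $\mathcal E$ be the event that $\|\bZ(a)-\bZ(b)\|_X\le1-\theta$ for all edges $\{a,b\}$. It has positive probability by \eqref{eq:edge} and \eqref{eq:gci}.

Fix distinct non-adjacent $u,v$, and let $\mathcal B$ be the event $\|\bZ(u)-\bZ(v)\|_X\le1$. Write $\mathcal E=\mathcal E_1\cap\mathcal E_2$, where $\mathcal E_1$ comprises the constraints for the edges that contain a neighbor of $u$ or of $v$, and $\mathcal E_2$ comprises the others. There are at most $2\Delta^2$ edges of the first kind, so $\PP(\mathcal E_1)\ge e^{-2\Delta^2\psi m}$. The endpoints of an edge of the second kind are neither equal nor adjacent to $u$ or $v$, so $\mathcal E_2$ is independent of $\mathcal B$. By \eqref{eq:gci} and \eqref{eq:nonedge},
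\[ \PP(\mathcal B\mid\mathcal E)\le\frac{\PP(\mathcal B\cap\mathcal E_2)}{\PP(\mathcal E_1)\,\PP(\mathcal E_2)}=\frac{\PP(\mathcal B)}{\PP(\mathcal E_1)}\le e^{-\psi m}\le\frac1{N^2}. \]
By a union bound, conditionally on $\mathcal E$ the map $\bZ$ is a geometric embedding with probability at least~$\frac12$.

\subsection{Proof of part $(B)$}

Conditioning on $\mathcal E$ destroys the independence that the local lemma requires. We therefore correct $\bZ$ on sets of bounded size, and glue the corrections together.

\begin{lemma}\label{lem:gaussmodel}
For all $\kappa\ge1$ and $\Delta\ge3$ there are $\eta\in(0,\frac12)$ and $m_0$ such that every $\kappa$--tame graph of maximum degree at most $\Delta$ has an $\eta$--local model in every normed space of dimension $m\ge m_0$.
\end{lemma}

\begin{proof}
With $\theta=\frac1{4\Delta}$, set
\[ \tau:=\frac\theta4,\qquad R:=\frac{4\kappa}{\theta},\qquad b:=(\Delta+1)^{R+1},\qquad p:=2+\frac{128(\Delta b+1)}{\tau^2}. \]
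Let $\psi_0$, $m_0$, $X$ and $\psi$ be given by Lemma \ref{lem:steep}, let $\bZ$ be as in Subsection \ref{ss:field}, and define $r>0$ by $r^2:=4(\Delta b+1)\psi m$.

\smallskip
\emph{Step 1: local corrections.} For $\varphi\in\Phi_R$, let $U_\varphi$ be the set of vertices within distance $1$ of the support of $\varphi$. Then $|U_\varphi|\le b$. Let $\mathcal C_\varphi$ be the compact convex set of all $z\colon U_\varphi\to\R^m$ such that $\|z(w)\|_X\le1$ for all $w\in U_\varphi$, and $\|z(u)-z(v)\|_X\le1-\theta$ for all edges $\{u,v\}\subseteq U_\varphi$. These are at most $\Delta b$ constraints, so \eqref{eq:edge} and \eqref{eq:gci} yield
\[ \PP\big(\bZ|_{U_\varphi}\in\mathcal C_\varphi\big)\ge e^{-\Delta b\psi m}. \]
Let $\bZ_\varphi$ be the point of $\mathcal C_\varphi$ nearest to $\bZ|_{U_\varphi}$ in the Euclidean norm of $(\R^m)^{U_\varphi}$.

The $m$ coordinates of $\bZ$ are independent, and each has covariance matrix $(\Delta I+A_G)/(2\Delta)$, where $A_G$ is the adjacency matrix. This covariance matrix has norm at most $1$. So the linear map from the underlying Gaussian vectors to $\bZ|_{U_\varphi}$ is a Euclidean contraction, and \eqref{eq:conc} gives
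\begin{equation}\label{eq:correction}
\PP\big(\|\bZ_\varphi-\bZ|_{U_\varphi}\|_2>r\big)\le e^{\Delta b\psi m-r^2/4}=e^{-\psi m}.
\end{equation}

\smallskip
\emph{Step 2: gluing.} Set $\pi_\varphi:=\varphi/\sum_{\varphi'\in\Phi_R}\varphi'$ and
\[ \bL_0(v):=\sum_{\varphi\colon\varphi(v)>0}\pi_\varphi(v)\,\bZ_\varphi(v). \]
Let $\{u,v\}$ be an edge. The denominator of $\pi_\varphi$ is at least $1$, so (T3) gives $\sum_\varphi|\pi_\varphi(u)-\pi_\varphi(v)|\le2\kappa/R=\theta/2$. If $\varphi(u)+\varphi(v)>0$, then $u,v\in U_\varphi$. Summing over these $\varphi$, we have
\[ \bL_0(u)-\bL_0(v)=\sum_\varphi\pi_\varphi(u)\big(\bZ_\varphi(u)-\bZ_\varphi(v)\big)+\sum_\varphi\big(\pi_\varphi(u)-\pi_\varphi(v)\big)\bZ_\varphi(v). \]
Since $\bZ_\varphi\in\mathcal C_\varphi$, it follows that
\begin{equation}\label{eq:L0edge}
\Lip(\bL_0)\le1-\theta+\theta/2=1-2\tau.
\end{equation}

\smallskip
\emph{Step 3: non-adjacent pairs.} We claim that $2rB_2^m$ is covered by at most $e^{(p-1)\psi m}$ translates $y_l+\tau B_X$. The argument is Talagrand's proof of the dual Sudakov inequality \cite[Section 3.3]{LT91}. Take a maximal family of disjoint translates of $2B_X$ with centers in $(8r/\tau)B_2^m$. By \eqref{eq:shift} and \eqref{eq:steep}, each of them has Gaussian measure at least
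\[ \exp\big(-32r^2/\tau^2-\psi m\big)=e^{-(p-1)\psi m}, \]
which bounds their number. By maximality, the translates of $4B_X$ with the same centers cover $(8r/\tau)B_2^m$. Scaling by $\tau/4$ proves the claim.

Let $\dist(u,v)\ge2$ and $x\in X$. By \eqref{eq:correction} and (T2), outside an event of probability at most $6e^{-\psi m}$, the vectors $\bL_0(u)-\bL_0(v)$ and $\bZ(u)-\bZ(v)$ differ by an element of $2rB_2^m$. In that case, $\|\bL_0(u)-\bL_0(v)+x\|_X\le1-\tau$ implies that $\|\bZ(u)-\bZ(v)+y_l+x\|_X\le1$ for some $l$. Hence, by \eqref{eq:nonedge},
\begin{equation}\label{eq:L0nonedge}
\PP\big(\|\bL_0(u)-\bL_0(v)+x\|_X\le1-\tau\big)\le6e^{-\psi m}+e^{(p-1)\psi m}e^{-p\psi m}=7e^{-\psi m}.
\end{equation}

\smallskip
\emph{Step 4: rescaling.} Set $\bL:=(1-\frac32\tau)^{-1}\bL_0$ and $\eta:=\min\big\{\frac\tau2,\psi_0,\frac1{R+3}\big\}$. Then (L1) follows from \eqref{eq:L0edge}. Property (L2) follows from \eqref{eq:L0nonedge}, because $(1+\frac\tau2)(1-\frac32\tau)\le1-\tau$. Assign every edge to one of its endpoints, and let $\xi_w$ consist of $\bg_w$ and the vectors $\bg_e$ of the edges assigned to $w$. The vector $\bL(v)$ depends only on the values of $\bZ$ within distance $R+1$ of $v$, hence only on the $\xi_w$ with $\dist(w,v)\le R+2$. This gives (L3).
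\end{proof}

Now let $G$ be a connected $H$--minor-free graph of maximum degree at most $\Delta$. By Lemma \ref{lem:tame}, it is $\kappa(H)$--tame. Take $\eta$ and $m_0$ from Lemma \ref{lem:gaussmodel}. Then take $c$ from Proposition \ref{prop:general}, and decrease it so that $c\le1/(5m_0)$. The bounds \eqref{eq:crude} were derived from (a) or (b) alone, so either hypothesis forces $m\ge m_0$. Thus $G$ has an $\eta$--local model in $X$, and Proposition \ref{prop:general} provides the embedding. This completes the proof of Theorem \ref{thm:cycles}.

\end{document}
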